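\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EP}{\widetilde{\mathrm{EP}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that weak head-on collision can induce annihilation\\
--Fast rebound and slow comparison--}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional ODE system that Nishiura, Teramoto, and Ueda derived for the head-on collision of two pulses near a drift-Hopf (DH) singularity. Their main theorem states that the output changes from preservation to annihilation at a critical parameter, where the orbit converges to an unstable traveling breather. We give a short, elementary proof. A single scaling turns the collision into a fast, explicitly solvable rebound. Lyapunov functions leave only three possible outputs after the rebound, and the critical parameter is then found by connectedness. A comparison argument shows that it is unique, which was left open, and that the stable manifold of the breather sorts the orbits into the other two outputs.
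\end{abstract}

\section{Introduction}

Traveling pulses in dissipative media may rebound, merge, or disappear when they meet. For strong collisions, numerical studies show that the output is selected by unstable patterns called {\it scattors} \cite{NTU05}. For weak collisions, the dynamics can be reduced to ODEs \cite{Ei}, and this approach shows that very slow pulses near a drift bifurcation rebound \cite{EMN,MNO}.

The picture changes when a subcritical Hopf bifurcation lies close to the drift bifurcation. The pulses still rebound, but afterwards they may oscillate with growing amplitude and collapse. This was reported in \cite{UTN} and analyzed by Nishiura, Teramoto, and Ueda \cite{NTU} through a reduced system of three ODEs. Their main theorem says that preservation gives way to annihilation at a critical value of the Hopf parameter, with an unstable traveling breather as the scattor.

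The proof in \cite{NTU}, the only one we know, has several separate parts. They are an estimate of the minimum distance between the pulses, a center manifold expansion, an invariant set defined in two cases, bounds over successive time intervals, and a computation of the unstable direction of the breather. The argument ends with the existence of at least one critical value. Positivity of this value is not derived there, and its uniqueness is left open \cite[Remark 1]{NTU}, although the summary statement \cite[Theorem 1]{NTU} includes both.

Our aim is to prove the whole statement by a shorter route. We use the fact that the collision is much faster than the dynamics of a single pulse. To leading order it reverses the velocity and adds a fixed amount to the scaled Hopf amplitude. After that, the interaction is an integrable perturbation of a planar Lotka-Volterra system. Three short lemmas then give the existence and positivity of the critical value. A fourth gives uniqueness, the separator property, and the shrinkage of the basin. No result of \cite{NTU} is used in the proofs.

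Several ingredients come from earlier work. The leading-order reversal of velocity is the reflection found in \cite{EMN}. The linear first integral of our fast flow appears in \cite{NTU} as a barrier, and the wedge in Lemma \ref{lem:ends} is a simplified form of the invariant set used there. Taking first integrals of a fast flow as slow variables is standard in singular perturbation theory \cite{Fenichel}. The logarithmic Lyapunov function is Volterra's (see \cite{Goh}), here with weights of opposite signs. Monomial changes of variables for Lotka-Volterra systems \cite{HF} and comparison for cooperative systems \cite{Smith} are also classical.

Section 2 presents the reduced system and the main theorem. Section 3 contains the proof, and Section 4 gives conclusions and remaining problems.

\section{Reduced model system and main results}

\subsection{Pulse-interaction-ODEs near the DH point}

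The model of \cite{NTU} for a symmetric head-on collision is
\begin{equation}\label{eqn:ode}
\left\{
\begin{aligned}
\dot v&=(-\mu_1-p_{11}v^2+p_{12}A^2)v-M_2s,\\
\dot A&=(-\mu_2-p_{21}v^2+p_{22}A^2)A+M_3s,\\
\dot s&=2\alpha(v+M_1s)s.
\end{aligned}
\right.
\end{equation}
Here $v$ is the velocity of approach, $A$ is the Hopf amplitude, and $s=e^{-\alpha h}$, where $h$ is the distance between the pulses and $\alpha>0$. The system is obtained in \cite{NTU} by a formal reduction and truncation. As in that paper, all rigorous statements concern \eqref{eqn:ode} itself.

We allow any $M_1\in\mathbb R$ and keep the labels of \cite{NTU} for the conditions on the other coefficients. Their conditions (S1)--(S3) serve only to derive \eqref{eqn:ode}.
\begin{itemize}
\item[(S4)] $M_2,M_3>0$.
\item[(S5)] All $p_{ij}$ are positive, and $p_{12}p_{21}<p_{11}p_{22}$.
\item[(S6)] $M_3/M_2>\max\{\sqrt{3p_{21}/p_{22}},\ 2p_{21}\sqrt{p_{11}p_{12}}/(p_{11}p_{22}-p_{12}p_{21})\}$.
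\end{itemize}
We assume (S4) and (S5) throughout, and (S6) only where stated.

Let $\mu_1<0$ and $\mu_2\ge\tilde\mu_2:=p_{21}\mu_1/p_{11}$. Below $\tilde\mu_2$, an isolated traveling pulse is already unstable. The traveling pulses are the equilibria $\EP_2^\pm=(\pm\sqrt{-\mu_1/p_{11}},0,0)$. For $\mu_2>\tilde\mu_2$ there is also the outgoing traveling breather
\[
\EP_3^-=\left(-\sqrt{\frac{p_{12}\mu_2-p_{22}\mu_1}{p_{11}p_{22}-p_{12}p_{21}}},\
\sqrt{\frac{p_{11}\mu_2-p_{21}\mu_1}{p_{11}p_{22}-p_{12}p_{21}}},\ 0\right).
\]
We denote its stable manifold by $\Pi$. The {\it collision orbit} is the branch of the one-dimensional unstable manifold of $\EP_2^+$ on which $s>0$.

\subsection{Summary of the main results}

\begin{definition}
An orbit is {\rm preserved} if it converges to $\EP_2^-$, and {\rm critical} if it converges to $\EP_3^-$, that is, if it lies on $\Pi$. It is {\rm annihilated} if $A\to+\infty$ at the end of its interval of existence.
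\end{definition}

Weak interaction means $v,A=O(|\mu_1|^{1/2})$ and $s=O(|\mu_1|)$. To describe initial data of this size, we take an arbitrary compact set
\[
K\subset\{(v,A,s)\mid A>0,\ s\ge0\}\setminus\{v\ge0,\ s=0\}
\]
and put $K(\mu_1)=\{(|\mu_1|^{1/2}v,|\mu_1|^{1/2}A,|\mu_1|s)\mid(v,A,s)\in K\}$. The excluded set $\{v\ge0,\ s=0\}$ is invariant and describes pulses that never meet. The words {\it above} and {\it below} compare the values of $A$ at two points with the same $v$ and $s$.

\begin{theorem}[Transition, separator, and shrinkage of basin]\label{thm:main}
Fix $K$ as above. The following hold for every $\mu_1<0$ sufficiently close to $0$.
\begin{enumerate}
\item[(i)] There is $\mu_2^c>\tilde\mu_2$ such that the collision orbit is annihilated for $\tilde\mu_2\le\mu_2<\mu_2^c$, critical for $\mu_2=\mu_2^c$, and preserved for all $\mu_2>\mu_2^c$. We have $\mu_2^c=O(|\mu_1|)$. Under (S6), $\mu_2^c>0$.
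\item[(ii)] Let $\mu_2>\tilde\mu_2$. Every orbit starting in $K(\mu_1)\setminus\Pi$ is preserved or annihilated, and both outputs persist under small changes of the initial point. If a point of $K(\mu_1)$ lies above (below) a point of $\Pi\cap K(\mu_1)$, its orbit is annihilated (preserved).
\item[(iii)] In the half-plane $\{s=0,\ A>0\}$, the basins of $\EP_2^\pm$ shrink strictly as $\mu_2$ decreases. Every point lies outside them once $\mu_2$ is close enough to $\tilde\mu_2$.
\end{enumerate}
\end{theorem}

This is Theorem 1 of \cite{NTU} together with its detailed versions, Theorems 11 and 15 there. Those fix $\mu_2^0>0$ first and then take $|\mu_1|$ small, in which case (i) gives $\mu_2^c\in(\tilde\mu_2,\mu_2^0)$. The range of initial data meant by ``above (below)'' is not specified in \cite{NTU}, and the sets $K(\mu_1)$ make it precise.

\section{Analysis of the scattering dynamics}

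\subsection{Settings and scaling}

We put
\[
v=-\sqrt{\frac{|\mu_1|}{p_{11}}}\,u,\quad
A=\sqrt{\frac{|\mu_1|}{p_{22}}}\,a,\quad
s=\frac{2\alpha|\mu_1|}{p_{11}M_2}\,S,\quad
\ep=\frac{\sqrt{p_{11}|\mu_1|}}{2\alpha},\quad
\lambda=\frac{\mu_2-\tilde\mu_2}{|\mu_1|}\ge0,
\]
\[
b=\frac{p_{12}}{p_{22}},\quad c=\frac{p_{21}}{p_{11}},\quad d=1-bc\in(0,1),\quad
k=\frac{M_3}{M_2}\sqrt{\frac{p_{22}}{p_{11}}},\quad \nu=\frac{4\alpha^2M_1}{p_{11}M_2}.
\]
Note that $\mu_2=(\lambda-c)|\mu_1|$. We take $|\mu_1|t$ as the new time and call it $t$ again. Then $z=(u,a,S)$ satisfies
\begin{equation}\label{eqn:slow}
u'=fu+\frac S\ep,\qquad a'=ga+\frac{kS}\ep,\qquad S'=-\frac{uS}\ep+\nu S^2,
\end{equation}
where
\[
f=1-u^2+ba^2,\qquad g=c-\lambda-cu^2+a^2,\qquad\text{so that}\quad g-cf=da^2-\lambda .
\]
The equilibria become $\EP_2^\pm=(\mp1,0,0)$ and $\EP_3^-=(u_*,a_*,0)$, with
\[
a_*=\sqrt{\lambda/d},\qquad u_*=\sqrt{1+b\lambda/d}.
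\]
The eigenvalues at $\EP_2^-$ are $-2$, $-\lambda$, and $-1/\ep$, so it is a hyperbolic sink for $\lambda>0$.

In the fast time $\tau=t/\ep$, the system reads
\begin{equation}\label{eqn:fast}
u_\tau=S+\ep fu,\qquad a_\tau=kS+\ep ga,\qquad S_\tau=-uS+\ep\nu S^2 .
\end{equation}
At $\ep=0$ it conserves $u^2+2S$ and $a-ku$. The limiting collision orbit is therefore $S=(1-u^2)/2$, $a=k(1+u)$, along which $u$ increases from $-1$ to $1$.

For a fixed $\theta\in(0,1/4]$, we define the outgoing region
\[
\Omega=\{u\ge2\theta,\ a>0,\ 0\le S\le1/\theta\},
\]
and we always take $\ep$ so small that $2\ep|\nu|\le\theta^2$. In $\Omega$ we have $a'\ge ga$ and $S'\le-\theta S/\ep$, and $u'>0$ when $u=2\theta$. Hence $\Omega$ is forward invariant, and every orbit starting in it satisfies
\begin{equation}\label{eqn:decay}
S(t)\le\theta^{-1}e^{-\theta t/\ep},\qquad \int_0^t\frac{S}{\ep}\le\theta^{-2}.
\end{equation}

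Below, $C$ and $\eta$ are positive constants that may change from line to line. They may depend on the coefficients, on $\theta$, and on the sets and bounds fixed in each statement, but never on $\ep$ or $t$.

\subsection{Rebound of the collision orbit}

\begin{lemma}\label{lem:rebound}
For small $\ep$ and all $\lambda\ge0$, the collision orbit reaches $u=1/2$. It stays in $[-1,1/2]\times(0,3k]\times[0,3]$ up to the first such point $P(\lambda)$. For fixed $L$, small $\ep$, and $\lambda,\lambda_1,\lambda_2\in[0,L]$,
\begin{equation}\label{eqn:P}
\left|P(\lambda)-\left(\tfrac12,\tfrac{3k}2,\tfrac38\right)\right|\le C\ep,\qquad
|P(\lambda_1)-P(\lambda_2)|\le C\ep|\lambda_1-\lambda_2| .
\end{equation}
\end{lemma}

\begin{proof}
Put $x=1+u$ and $q=(q_1,q_2)=(a/x,S/x)$. The eigenvalues of \eqref{eqn:fast} at $(-1,0,0)$ are $-2\ep$, $-\ep\lambda$, and $1$. The collision orbit is tangent to the unstable eigenvector $(1/(1+2\ep),\,k/(1+\ep\lambda),\,1)$. Thus it starts with $x>0$ and with $q$ in the interior of $B=[0,2k]\times[1/8,2]$.

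As long as $q\in B$ and $x\le3/2$, the ratios $f/S=(2-x+bxq_1^2)/q_2$ and $a/S=q_1/q_2$ are smooth bounded functions of $(x,q)$. In particular, $x_\tau=S(1+\ep fu/S)\ge x/16$, so we can use $x$ as the independent variable. Dividing the equations for $a$ and $S$ by $x_\tau$ gives
\[
\frac{d}{dx}(a,S)=(k,\,1-x)+\ep H-\ep\lambda\,(H_0,0),\qquad H_0=\frac{a/S}{1+\ep fu/S}\ge0 .
\]
Here $H$ and $H_0$ do not depend on $\lambda$, and they are smooth functions of $(x,q,\ep)\in[0,3/2]\times B\times[0,\ep_0]$ for some $\ep_0>0$. Integration yields
\begin{equation}\label{eqn:q}
q(x)=\left(k,\,1-\frac x2\right)+\frac\ep x\int_0^x\bigl(H-\lambda(H_0,0)\bigr).
\end{equation}
Hence $q_1\le k+C\ep$ and $1/4-C\ep\le q_2\le1+C\ep$, uniformly in $\lambda\ge0$. Also $q_1>0$, because $a_\tau\ge\ep ga$. So $q$ never reaches $\partial B$, and $x$ reaches $3/2$.

For $\lambda\le L$, \eqref{eqn:q} gives the first estimate in \eqref{eqn:P}. Let $m$ be the supremum over $x$ of the distance between the functions $q$ for $\lambda_1$ and $\lambda_2$. By \eqref{eqn:q}, $m\le C\ep(m+|\lambda_1-\lambda_2|)$, which gives the second estimate.
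\end{proof}

\subsection{Existence of the transition from preservation to annihilation}

We first list the possible outputs after the rebound.

\begin{lemma}\label{lem:outputs}
Let $Z\subset\Omega$ be bounded, let $0\le\lambda\le L$, and consider an orbit starting in $Z$.
\begin{enumerate}
\item[(a)] Either it is annihilated, or $|z(t)|\le C$ for all $t\ge0$.
\item[(b)] In the second case, $\lambda>0$ and the orbit is preserved or critical.
\end{enumerate}
Moreover, annihilation and preservation are open conditions on $(z(0),\lambda)\in\Omega\times[0,\infty)$.
\end{lemma}

\begin{proof}
(a) For $Q_\gamma=ba^2-\gamma(u^2+2S)$, we have
\[
\tfrac12Q_\gamma'=ba^2g-\gamma u^2f+\frac{bkaS}\ep-\gamma\nu S^2
\ge ba^4-b(c+\gamma)a^2u^2+\gamma u^4-C(1+a^2+u^2).
\]
Since $bc<1$, the quartic part is positive definite for $\gamma=c$, and hence also for some $\gamma=\bar c>c$. For these two values there is $R$, independent of $\ep$, such that $|Q_\gamma|<R$ on $Z$ and
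\[
Q_\gamma'\ge\eta Q_\gamma^2\qquad\text{whenever }|Q_\gamma|\ge R .
\]
In particular, $Q_{\bar c}>-R$ at all times. If $Q_c<R$ at all times, then $(\bar c-c)(u^2+2S)=Q_c-Q_{\bar c}<2R$. This bounds $u$, and then $Q_c<R$ bounds $a$.

If instead $Q_c$ reaches $R$, it increases from then on and the solution ceases to exist in finite time. A bound on $Q_c$ would bound the orbit as before. So $Q_c\to\infty$, and $a\to\infty$. Thus annihilation is equivalent to $Q_c>R$ at some time, which is an open condition.

(b) Let the orbit be bounded. If $\lambda=0$, then
\[
\bigl(\log(a/u^c)\bigr)'\ge da^2-CS/\ep .
\]
By \eqref{eqn:decay}, $a$ is bounded away from $0$. The same inequality then gives $a/u^c\to\infty$, a contradiction. Hence $\lambda>0$ and $\EP_2^-$ is a hyperbolic sink. This also shows that preservation is an open condition.

The $\omega$-limit set is closed, invariant, and contained in $\{S=0,\ u\ge2\theta\}$. If it meets $a=0$, where $u'=(1-u^2)u$, then it contains the sink, and the orbit is preserved. Otherwise $a$ is bounded away from $0$, so the function
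\[
V=b\left(\tfrac12a^2-a_*^2\log a\right)-c\left(\tfrac12u^2-u_*^2\log u\right)
\]
is bounded along the orbit. Put $\xi=u^2-u_*^2$ and $\zeta=a^2-a_*^2$. Then $f=b\zeta-\xi$ and $g=\zeta-c\xi$, and
\[
V'=b\zeta^2-2bc\,\xi\zeta+c\xi^2+O(S/\ep).
\]
This quadratic form is positive definite, again because $bc<1$. By \eqref{eqn:decay}, $\xi^2+\zeta^2$ is integrable on $[0,\infty)$. It is uniformly continuous, so it tends to $0$ and the orbit is critical.
\end{proof}

Next we determine the output for large and small $\lambda$.

\begin{lemma}\label{lem:ends}
\begin{enumerate}
\item[(a)] For bounded $Z\subset\Omega$ there is $L>c$, independent of $\ep$, such that all orbits starting in $Z$ are preserved when $\lambda\ge L$.
\item[(b)] If $k\ge\sqrt c$ and $\lambda\le c$, all orbits starting in $X=\Omega\cap\{a>\sqrt{c/d},\ a>\sqrt c\,u\}$ are annihilated.
\end{enumerate}
\end{lemma}

\begin{proof}
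(a) Put $a_0=1+k\theta^{-2}+\sup_Za$ and $L=c+a_0^2$. As long as $a\le a_0$, we have $g\le0$, so $a\le a_0-1$ by \eqref{eqn:decay}. Hence $a<a_0<a_*$ at all times, and Lemma \ref{lem:outputs} leaves only preservation.

(b) In $X$ we have $g>0$, so $a$ increases. On the side $a=\sqrt c\,u>\sqrt{c/d}$, we have $g\ge0$ and $f=1-du^2<0$. There
\[
(a-\sqrt c\,u)'=ga-\sqrt c\,fu+(k-\sqrt c)S/\ep>0 .
\]
So the orbit stays in $X$, and $a\ge a(0)>\sqrt{c/d}\ge a_*$. Lemma \ref{lem:outputs} leaves only annihilation.
\end{proof}

\begin{theorem}[Existence of a critical value]\label{thm:exist}
There is $L$ such that, for small $\ep$, the collision orbit is annihilated at $\lambda=0$, preserved for all $\lambda\ge L$, and critical at some $\lambda_c\in(0,L)$. Under (S6), $\lambda_c>c$.
\end{theorem}

\begin{proof}
Take $\theta=1/4$. By Lemma \ref{lem:rebound}, $P(\lambda)$ lies in $Z=\{1/2\}\times(0,3k]\times[0,3]\subset\Omega$. Let $L$ be given by Lemma \ref{lem:ends}(a). Since $P$ is continuous on $[0,L]$, Lemma \ref{lem:outputs} shows that annihilation and preservation occur on disjoint open subsets of $[0,L]$. The first contains $0$ and the second contains $L$. By connectedness, some $\lambda_c$ belongs to neither, and its orbit is critical.

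Condition (S6) reads $k^2>c\max\{3,\,4(1-d)/d^2\}$. Using the first entry for $d\ge1/2$ and the second for $d<1/2$, we get $k>\sqrt{c/d}>\sqrt c$. By \eqref{eqn:P}, $P(\lambda)\in X$ for $\lambda\le c$. Hence $\lambda_c>c$ by Lemma \ref{lem:ends}(b).
\end{proof}

\subsection{Traveling breather as a separator}

The remaining assertions all follow from one principle: a smaller amplitude and a stronger damping both favor preservation.

\begin{lemma}[Comparison]\label{lem:compare}
Fix a compact set $Z\subset\Omega$ and constants $L,C_0$, and let $\ep$ be small. Let $z_1,z_2$ be orbits starting in $Z$, with parameters $0<\lambda_1\le\lambda_2\le L$. Suppose that, for some $\delta\in[0,C_0]$,
\[
D:=\delta+\lambda_2-\lambda_1>0,\qquad |z_1(0)-z_2(0)-(0,\delta,0)|\le C_0\ep D .
\]
If $z_1$ is not annihilated, then $z_2$ is preserved.
\end{lemma}

\begin{proof}
{\it Step 1: cooperative variables.} Define $y=(w,r)$ by
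\[
r=\sqrt{u^2+2S},\qquad w=\bigl(a+k(r-u)\bigr)r^{-c}.
\]
Both are first integrals of \eqref{eqn:fast} at $\ep=0$, so the terms with $1/\ep$ cancel from $y'$. Evaluating the remaining terms at $S=0$, we find
\[
y'=F_\lambda(y)+S\,G(z,\lambda),\qquad
F_\lambda(y)=\bigl((dw^2r^{2c}-\lambda)w,\ (1-r^2+bw^2r^{2c})r\bigr),
\]
where $G$ is independent of $\ep$ and smooth for $u>0$, $S\ge0$. The off-diagonal entries of the Jacobian of $F_\lambda$ are positive for $w,r>0$.

We read vector inequalities componentwise and write $\one=(1,1)$ and $e_1=(1,0)$. By Lemma \ref{lem:outputs}(a), there is $R$, independent of $\ep$, with $y\le R\one$ on $Z$ and along $z_1$. Let $[0,T)$ be the maximal interval on which $y_2<(R+1)\one$. Since $u\le r$ and $a\le wr^c$, both orbits stay in a fixed bounded set on this interval. The differences $Y=y_1-y_2$ and $\Sigma=S_1-S_2$ satisfy $|z_1-z_2|\le C(|Y|+|\Sigma|)$ and
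\begin{align*}
Y'&=J(t)Y+(\lambda_2-\lambda_1)w_2e_1+E,\\
\Sigma'&=\bigl(-u_1/\ep+\nu(S_1+S_2)\bigr)\Sigma-(u_1-u_2)S_2/\ep .
\end{align*}
Here $E=S_1G(z_1,\lambda_1)-S_2G(z_2,\lambda_2)$, and $J(t)$ is the average of the Jacobian of $F_{\lambda_1}$ over the segment from $y_2(t)$ to $y_1(t)$. In particular, $|J|\le C$.

{\it Step 2: the interaction contributes only $O(\ep D)$.} Put $N=D+|Y|+|\Sigma|$, so that $N(0)\le CD$. With right-hand derivatives,
\[
|E|\le C(|\Sigma|+S_2N),\qquad
|\Sigma|'\le-\frac\theta\ep|\Sigma|+C\frac{S_2}\ep N,\qquad
N'\le C\Bigl(1+\frac{S_2}\ep\Bigr)N .
\]
By \eqref{eqn:decay}, the third inequality gives $N\le CDe^{Ct}$. The first two then give
\[
|\Sigma|+|E|\le CD(1+t/\ep)\,e^{Ct-\theta t/\ep}.
\]
Let $\Psi(t,\sigma)$ be the transition matrix of $J$. Since $|\Psi(0,\sigma)|\le e^{C\sigma}$, we get $\int_0^T|\Psi(0,\sigma)E(\sigma)|\,d\sigma\le C\ep D$. Also $Y(0)=\delta r_2(0)^{-c}e_1+O(\ep D)$. Variation of constants therefore gives, uniformly in $t<T$,
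\begin{equation}\label{eqn:Y}
Y(t)=\Psi(t,0)\bigl[\delta r_2(0)^{-c}e_1+O(\ep D)\bigr]
+(\lambda_2-\lambda_1)\int_0^tw_2(\sigma)\Psi(t,\sigma)e_1\,d\sigma .
\end{equation}

{\it Step 3: the orbits become ordered.} Choose $\kappa>0$, independent of $\ep$, so that $J+\kappa I$ has nonnegative entries. Picard iteration gives, entry by entry,
\[
\Psi(t,\sigma)\ge e^{-\kappa(t-\sigma)}\Bigl(I+\int_\sigma^t(J+\kappa I)\Bigr)\ge0\qquad(\sigma\le t).
\]
So \eqref{eqn:Y} gives $Y\ge-C\ep D\one$ for $t\le1$, $t<T$. As $D\le C_0+L$, this forces $T>1$.

On $[0,1]$, both $a_i$ are bounded below by a positive constant, because $a_i'\ge-Ca_i$ and $Z$ is compact. The same is then true of $w_i$ and $J_{21}$. Thus $\Psi(1,\sigma)e_1\ge\eta\,(1,1-\sigma)$ for $0\le\sigma\le1$. For $t\ge1$, we discard the nonnegative integral over $[1,t]$ in \eqref{eqn:Y} and factor out $\Psi(t,1)$. For small $\ep$, this gives
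\begin{equation}\label{eqn:order}
Y(t)\ge(\eta-C\ep)D\,\Psi(t,1)\one>0\qquad(1\le t<T).
\end{equation}
Hence $T=\infty$, and $z_2$ is bounded.

It remains to exclude that $z_2$ is critical. In that case $r_1>r_2\to u_*(\lambda_2)>1$. So $z_1$ is critical too, and $u_*(\lambda_1)\ge u_*(\lambda_2)$. This forces $\lambda_1=\lambda_2$, and hence $Y\to0$. However, $J_{11}\to3da_*^2-\lambda_1=2\lambda_1>0$, so the first component of $\Psi(t,1)\one$ is positive and eventually increasing. This contradicts \eqref{eqn:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Take $L$ and $\lambda_c$ from Theorem \ref{thm:exist}. By \eqref{eqn:P}, Lemma \ref{lem:compare} applies with $\delta=0$ and $z_i(0)=P(\lambda_i)$ whenever $0<\lambda_1<\lambda_2\le L$. The choice $\lambda_1=\lambda_c$ gives preservation on $(\lambda_c,L]$. The choice $\lambda_2=\lambda_c$ gives annihilation on $(0,\lambda_c)$. Theorem \ref{thm:exist} covers the other values of $\lambda$, so (i) holds with $\mu_2^c=(\lambda_c-c)|\mu_1|$.

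(ii) In the variables $(u,a,S)$, the set $K(\mu_1)$ is a fixed compact set $K'$. Let $\Phi_\ep$ be the time-$\tau_0$ map of \eqref{eqn:fast}. At $\ep=0$ we have $u_\tau=(r^2-u^2)/2$ with $r$ constant, and $-r<u\le r$ on $K'$. So $u$ is nondecreasing and tends to $r>0$. By compactness, we can fix $\tau_0$ and $\theta$ so that $u>2\theta$ and $S<1/\theta$ on $\Phi_0(K')$.

On bounded sets with $a>0$, and uniformly in $\lambda\ge0$, the equations for $u$ and $S$ differ by $O(\ep)$ from those at $\ep=0$, and $a_\tau\le kS+C\ep$. The conditions $a>0$ and $S\ge0$ are kept by the flow. By Gronwall's inequality, $\Phi_\ep(K')$ therefore lies in a bounded set $Z\subset\Omega$ independent of $\lambda$ and of small $\ep$. Lemma \ref{lem:outputs} now gives the first assertion.

Take $L$ from Lemma \ref{lem:ends}(a) for this $Z$. For $\lambda\ge L$, the manifold $\Pi$ misses $K'$ and there is nothing more to prove. For $\lambda\le L$, smooth dependence on parameters gives $\Phi_\ep=\Phi_0+O(\ep)$ in $C^1$ on the convex hull of $K'$. In particular, $\Phi_\ep(K')$ lies in a fixed compact subset of $\Omega$. The map $\Phi_0$ commutes with translations in $a$. So two points of $K'$ that differ by $(0,\delta,0)$, $\delta>0$, have images that differ by $(0,\delta,0)+O(\ep\delta)$. We apply Lemma \ref{lem:compare} with $\lambda_1=\lambda_2$. If the upper point is critical, the lower one is preserved. If the lower point is critical, the upper one is annihilated.

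(iii) The flow on $S=0$ is symmetric under $u\mapsto-u$, so it suffices to treat $\EP_2^-$ and points with $u>0$. Each such point lies in $\Omega$ for some $\theta$. This flow does not involve $\ep$, so the smallness conditions on $\ep$ impose no restriction. By Lemma \ref{lem:compare} with $\delta=0$, a point that is preserved or critical at $\lambda_1$ is preserved at every $\lambda_2>\lambda_1$. Thus the basin at $\lambda_2$ contains both the basin and the breather at $\lambda_1$. Finally, by Lemma \ref{lem:outputs}, each point is annihilated at $\lambda=0$, and hence for all sufficiently small $\lambda$.
\end{proof}

The proof also shows that the collision orbit stays in the weak interaction regime unless it is annihilated.

\begin{corollary}
For $\mu_2\ge\mu_2^c$, the collision orbit satisfies $|v|+A\le C|\mu_1|^{1/2}$ and $s\le C|\mu_1|$ at all times, with $C$ independent of $\mu_1$ and $\mu_2$.
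\end{corollary}

\begin{proof}
We must show $|z|\le C$. Up to $P(\lambda)$, this is Lemma \ref{lem:rebound}. Afterwards, for $\lambda\le L$, it is Lemma \ref{lem:outputs}(a). For $\lambda\ge L$, we have $a<a_0$ as in Lemma \ref{lem:ends}(a), and then $(u^2+2S)'=2u^2f+2\nu S^2<0$ for large $u$.
\end{proof}

\begin{remark}
Condition (S6) was used only for the sign of $\mu_2^c$, and only through $k^2d>c$. It can therefore be replaced by the weaker condition $(M_3/M_2)^2>p_{11}p_{21}/(p_{11}p_{22}-p_{12}p_{21})$.
\end{remark}

\section{Conclusion and outlook}

\begin{itemize}
\item {\bf Mechanism of annihilation}:\\
For $\mu_2=O(|\mu_1|)$, the rebound creates a Hopf amplitude proportional to the incoming speed, that is, of order $|\mu_1|^{1/2}$. The amplitude of the breather is of order $(\mu_2-\tilde\mu_2)^{1/2}$. The two balance when $\mu_2-\tilde\mu_2$ is of order $|\mu_1|$. This is why the annihilation region reaches the DH point, however weak the collision becomes.

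\item {\bf Asymmetric and oblique collisions}:\\
Lemma \ref{lem:compare} relies on the fast decay of the interaction and on the cooperative form of the single-pulse equations. It would be natural to try the same argument for collisions without mirror symmetry.

\item {\bf Relation to the PDE dynamics}:\\
We have not estimated the terms dropped in the derivation of \eqref{eqn:ode}. Moreover, divergence of $A$ describes only the onset of annihilation. A proof that the pulses of the reaction diffusion system collapse to the background state would require information far from the DH singularity.
\end{itemize}

\end{document}
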